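\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Ln}{\mathbb{L}^n_+}
\newcommand{\Isom}{\mathrm{O}^+(1,n)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\cone}{cone}

\title{Recognizing Cusped Hyperbolic Manifolds:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Goerner's theorem that the Epstein--Penner decomposition of a cusped hyperbolic $n$-manifold is computable, and hence that the homeomorphism problem for geometrically triangulated cusped manifolds is decidable. We show that finitely many orbits of ideal polyhedra make up the Epstein--Penner decomposition as soon as each polyhedron has a convex neighbor across each facet. There is no need to check that the polyhedra tile, or that enough horoballs have been found. The proof is one minimization and uses no distance estimates.
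\end{abstract}

\section{Introduction}

Epstein and Penner \cite{EP} decomposed every cusped hyperbolic manifold into ideal polyhedra by taking the convex hull of an infinite set $V$ of light-like vectors. A computer only ever sees a finite part of $V$, so an algorithm needs a way to know that the unseen vectors do not change its answer. Goerner \cite{Goerner} obtained one by tiling larger and larger balls in hyperbolic space. We replace the tiling by a finite test in linear algebra. We state the results in Section~\ref{sec:results}, review earlier methods in Section~\ref{sec:previous}, and describe the test in Section~\ref{sec:new}.

\subsection{Results}\label{sec:results}

Throughout, a \textbf{cusped manifold} is a connected, oriented, complete, non-compact hyperbolic manifold of finite volume and dimension $n\geq 2$. It is given by a geometric triangulation with real algebraic data, such as one Gram matrix per simplex; see Section~\ref{sec:input}.

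\subsubsection{Computing the Epstein--Penner decomposition}

Sakuma and Weeks \cite[Section~4]{SW} asked for a terminating algorithm that finds the canonical decomposition in every dimension. This is the case of equal areas in the following result of \cite[Sections~12 and~13]{Goerner}.

\begin{theorem}\label{thm:ep}
The Epstein--Penner decomposition of a cusped manifold can be computed from a geometric triangulation and a positive algebraic area for each cusp.
\end{theorem}

\subsubsection{Solving the homeomorphism problem}

The theorem stated in \cite[Section~1.1.2]{Goerner} is the following.

\begin{theorem}\label{thm:main}
It is decidable, from geometric triangulations of two cusped $n$-manifolds $M$ and $M'$, whether $M$ is homeomorphic to $M'$.
\end{theorem}

We prove these in Sections~\ref{sec:ep} and~\ref{sec:homeo}. Besides basic hyperbolic geometry, we use the existence theorem of Epstein and Penner and Mostow--Prasad rigidity. Neither provides an algorithm, and \cite{Goerner} relies on both as well.

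\subsection{Previous algorithms}\label{sec:previous}

Weeks \cite{Weeks} computes the canonical decomposition in dimension three by retriangulating until all faces are convex. This procedure can get stuck. Dahmani and Groves \cite{DG} solved the homeomorphism problem for $n\geq 3$ from presentations of the fundamental groups alone. Their proof goes through the isomorphism problem for toral relatively hyperbolic groups.

Goerner's proof is geometric. It enumerates lifted simplices together with the radius of a ball that they cover, which requires distances from a point to faces of every dimension. It shrinks the horoballs until they meet the simplices in a standard form, so that the radius bounds the height of every vector of $V$ not yet seen. It then compares this bound with the supporting hyperplanes of a finite convex hull.

\subsection{The new algorithm}\label{sec:new}

We list the polyhedra spanned by a finite part of $V$ and repeatedly discard any polyhedron that lacks a convex neighbor across some facet. If anything survives, it is the answer (Proposition~\ref{prop:closed}). The reason is that each polyhedron defines a linear function equal to $1$ on its vertices. Given \emph{any} $v\in V$, seen or not, take a surviving polyhedron, or a translate of one, whose function is smallest at $v$. No facet can separate it from $v$, since the neighbor across that facet would do better. So $v$ is one of its vertices and the smallest value is $1$. This removes the tiling algorithm, the distance formulas, the standard form and the height bound from the proof.

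The ingredients have a long history. Improving a linear function by passing to a neighboring cell is the idea of Voronoi's reduction theory \cite{Voronoi} (see \cite{Opgenorth} for general cones) and of Delaunay's lemma \cite{Delaunay}. Local convexity is the standard test for whether a \emph{given} decomposition is canonical; see \cite{Weeks,SW}, \cite[Proposition~4.9]{FP} and \cite{TW}. Our observation is that the polyhedra need not be known to form a decomposition, so that the test can be applied to arbitrary finite lists. Reading off isometries from canonical cells is also standard \cite{Weeks,GHH}, as is the preparation of the input in Section~\ref{sec:trig}.

We make no claim about running time. We also do not treat the other applications of tiling in \cite{Goerner}, such as verified cusp area matrices.

\subsection{Overview}

Section~\ref{sec:hyp} fixes notation. Section~\ref{sec:trig} extracts the group and the cusp vectors from a triangulation. Section~\ref{sec:ep} contains the algorithm and the main argument. Section~\ref{sec:homeo} compares two manifolds.

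\section{Hyperbolic space}\label{sec:hyp}

We work in $\R^{1,n}$ with the product $x\cdot y=-x_0y_0+x_1y_1+\dots+x_ny_n$ and write:
\begin{itemize}
\item $\Hn=\{x: x\cdot x=-1,\ x_0>0\}$ for hyperbolic space and $\Isom$ for its isometry group;
\item $\Ln=\{x: x\cdot x=0,\ x_0>0\}$ for the future light cone;
\item $B(l)=\{x\in\Hn: -x\cdot l<1\}$ for the horoball defined by $l\in\Ln$;
\item $\cone(S)$ for the set of non-negative linear combinations of a finite set $S$.
\end{itemize}
We need two elementary facts.
\begin{itemize}
\item[(L1)] Non-parallel vectors in $\Ln$ have negative product. So if $S\subset\Ln$, every light-like vector in $\cone(S)$ is a multiple of an element of $S$.
\item[(L2)] If $p$ is future time-like and $R>0$, then $\{v\in\Ln: -p\cdot v\leq R\}$ is bounded. To see this, move $p$ onto the $x_0$-axis.
\end{itemize}
All computations are with real algebraic numbers, for which field operations, real roots and comparisons can be carried out exactly.

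\section{Geometric triangulations}\label{sec:trig}

\subsection{Input}\label{sec:input}

A \textbf{geometric triangulation} of a cusped manifold $M$ presents $M$ as finitely many non-degenerate geodesic $n$-simplices $T_0,\dots,T_{m-1}$ with facets paired by isometries. Vertices may be finite or ideal. We require the vertex vectors and the gluing matrices to be algebraic.

Algebraic Gram matrices provide such data. Diagonalizing a Gram matrix gives the vertex vectors. A gluing matrix is determined by sending the vertex vectors $v_i$ of a facet to their partners $v_i'$, and the outward unit normal to the inward unit normal. As in \cite[Section~13.2]{Goerner}, the Gram matrices are taken to agree on paired facets. For $n\geq3$ even this is unnecessary: send $v_i$ to $\lambda_iv_i'$, where the $\lambda_i>0$ are determined by $\lambda_i\lambda_j=(v_i\cdot v_j)/(v_i'\cdot v_j')$ for $i\neq j$.

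\subsection{Developed fundamental polyhedron}

Choose a spanning tree of the dual graph, and move the simplices so that the gluing matrices along the tree are the identity. The remaining gluing matrices generate a group $\Gamma\subset\Isom$ with $M=\Gamma\backslash\Hn$. Each $n$-simplex of the lifted triangulation is $\gamma T_t$ for exactly one pair $(\gamma,t)$ with $\gamma\in\Gamma$. Let $\Gamma_k$ be the finite set of products of at most $k$ generators and their inverses.

\begin{lemma}\label{lem:member}
It is decidable whether an algebraic matrix $g\in\Isom$ lies in $\Gamma$.
\end{lemma}

\begin{proof}
Pick an algebraic point $x$ in the interior of $T_0$. Enumerate pairs $(\gamma,t)$ until $gx\in\gamma T_t$; this happens because the lifted simplices cover $\Hn$. If $g\in\Gamma$, then $gT_0$ is the only lifted simplex containing $gx$, so $g=\gamma$. Thus $g\in\Gamma$ if and only if $g=\gamma$.
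\end{proof}

\subsection{Cusp neighborhoods}\label{sec:cusps}

A \textbf{corner} is a simplex $T_t$ together with one of its ideal vertices. The cusps are the classes of corners under the gluings. For cusp $i$, choose an algebraic vector $l_i\in\Ln$ representing the vertex of one corner, and carry it to the other corners of the class by the gluing matrices. The route taken does not matter, since an element of $\Gamma$ fixing a cusp point preserves the horospheres about it. The \textbf{area} of the cusp is the $(n-1)$-volume of $\partial B(l_i)$ modulo the stabilizer of $l_i$.

This area is the sum of one term for each corner of the class. A corner with vector $l$ and remaining vertices $w_1,\dots,w_n$ contributes
\begin{equation}\label{eq:area}
\frac{|\det(l,w_1,\dots,w_n)|}{(n-1)!\,\prod_{j=1}^n(-l\cdot w_j)}.
\end{equation}
Indeed, $\partial B(l)$ maps isometrically onto the Euclidean space $\{x:-x\cdot l=1\}/\R l$. There the corner cuts out the simplex with vertices $u_j=w_j/(-l\cdot w_j)$. The Gram determinant of its edge vectors $u_2-u_1,\dots,u_n-u_1$ is minus that of $l,u_1,u_2-u_1,\dots,u_n-u_1$, and hence equals $\det(l,u_1,\dots,u_n)^2$.

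Replacing $l_i$ by $\lambda l_i$ multiplies the area by $\lambda^{1-n}$. So we can compute vectors $l_0,\dots,l_{c-1}$, one for each of the $c$ cusps, with prescribed algebraic areas. Put
\[
V=\Gamma\{l_0,\dots,l_{c-1}\},\qquad V_k=\Gamma_k\{l_0,\dots,l_{c-1}\}.
\]
The set $V$ has exactly one vector on each ray corresponding to a cusp point, and it depends only on $\Gamma$ and the areas.

\section{Epstein--Penner decomposition}\label{sec:ep}

\subsection{Definition}

\begin{definition}
A \textbf{candidate} is a finite set $S\subset V$ that spans $\R^{1,n}$ and admits a future time-like vector $p$ with $-p\cdot s=1$ for all $s\in S$. The vector $p$ is unique, and we write $h_S(x)=-p\cdot x$. A candidate is a \textbf{cell} if $h_S(v)>1$ for all $v\in V\setminus S$. We denote the set of cells by $\E$.
\end{definition}

Note that $h_{\gamma S}(x)=h_S(\gamma^{-1}x)$ for $\gamma\in\Gamma$. By (L1), every candidate satisfies
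\begin{equation}\label{eq:vertices}
V\cap\cone(S)=S.
\end{equation}
The cells are the vertex sets of the space-like $n$-dimensional faces of the closed convex hull of $V$. In this language, Epstein and Penner proved the following.

\begin{theorem}[{\cite[Sections~2 and~3]{EP}}]\label{thm:EPexist}
\leavevmode
\begin{itemize}
\item[(a)] Each bounded subset of $\R^{1,n}$ contains only finitely many points of $V$.
\item[(b)] The ideal polyhedra $\Hn\cap\cone(S)$ with $S\in\E$ are the tiles of a locally finite face-to-face tessellation of $\Hn$, and they fall into finitely many $\Gamma$-orbits.
\end{itemize}
\end{theorem}

The quotient of this tessellation by $\Gamma$ is the \textbf{Epstein--Penner decomposition}. Being a cell involves infinitely many inequalities. The next condition involves only finitely many.

\begin{definition}
A \textbf{wall} of a candidate $S$ is a linear hyperplane $W$ spanned by a facet of $\cone(S)$. A vector is \textbf{beyond} $W$ if it lies in the open side of $W$ that misses $\cone(S)$. A candidate $S'$ is a \textbf{convex neighbor} of $S$ across $W$ if $S'$ contains $S\cap W$ and also contains a vector $s'$ beyond $W$ with $h_S(s')>1$.
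\end{definition}

In this situation the linear function $h_{S'}-h_S$ vanishes on $S\cap W$, which spans $W$, and it is negative at $s'$. Therefore
\begin{equation}\label{eq:descent}
h_{S'}(x)<h_S(x)\quad\text{for every $x$ beyond $W$.}
\end{equation}

\subsection{Algorithm}

\begin{algorithm}[Epstein--Penner cells]\label{alg:ep}
\leavevmode

\noindent\textbf{Input:} Generators of $\Gamma$ and the vectors $l_0,\dots,l_{c-1}$.

\noindent\textbf{Output:} A finite set $F$ of cells with $\Gamma F=\E$.

\noindent\textbf{Algorithm:} For $k=1,2,\dots$:
\begin{enumerate}
\item Let $F$ be the set of all candidates contained in $V_k$.
\item While some $S\in F$ has a wall across which it has no convex neighbor in $\Gamma_kF$, remove $S$ from $F$.
\item If $F$ is non-empty, return $F$.
\end{enumerate}
\end{algorithm}

Each pass is a finite computation in linear algebra. To justify the algorithm, call a set $\F$ of candidates \textbf{closed} if it is a non-empty finite union of $\Gamma$-orbits and each of its members has a convex neighbor in $\F$ across each wall. We assume nothing about how the members overlap or what they cover.

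\begin{proposition}\label{prop:closed}
The set $\E$ is closed, and it is the only closed set of candidates.
\end{proposition}

\begin{proof}
Let $W$ be a wall of a cell $S$, and let $S'$ be the cell whose tile is adjacent along $W$. Then $S'$ contains $S\cap W$ by \eqref{eq:vertices}, and it contains a vector $s'$ beyond $W$. Since $s'\notin S$, we have $h_S(s')>1$. Together with Theorem~\ref{thm:EPexist}(b), this shows that $\E$ is closed.

Now let $\F$ be closed and fix $v\in V$. The numbers $h_S(v)$ with $S\in\F$ are the numbers $h_{S_j}(\gamma^{-1}v)$, where $\gamma\in\Gamma$ and the $S_j$ are finitely many orbit representatives. By (L2) and Theorem~\ref{thm:EPexist}(a), they take only finitely many values below any bound. So they have a minimum.

Let $S\in\F$ be any member attaining the minimum. If $v$ were beyond a wall of $S$, a convex neighbor across that wall would give a smaller value by \eqref{eq:descent}. Hence $v\in\cone(S)$, and so $v\in S$ by \eqref{eq:vertices}. Thus the minimum is $1$, and only members containing $v$ attain it. As $v$ was arbitrary, every member of $\F$ is a cell.

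Finally, a convex neighbor in $\F$ of $S\in\F$ across $W$ is a second cell whose tile contains the facet in $W$, so it is the adjacent cell. Any two tiles are joined by a chain of adjacent tiles. Since $\F$ is non-empty, $\F=\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ep}]
Prepare the input as in Section~\ref{sec:trig} and run Algorithm~\ref{alg:ep}. If it returns $F$, then $\Gamma F$ is closed, so $\Gamma F=\E$ by Proposition~\ref{prop:closed}.

To see that it returns, let $F_0$ be a finite set of orbit representatives of $\E$. For large $k$, every member of $F_0$ lies in $V_k$ and has a convex neighbor in $\Gamma_kF_0$ across each wall. Then no member of $F_0$ can be the first of them to be removed in Step~2. So all of $F_0$ survives.

It remains to pass to the quotient. Two cells span $\R^{1,n}$, so only finitely many linear maps take one onto the other, and we can list them. By Lemma~\ref{lem:member}, we can decide whether one of these maps lies in $\Gamma$. Keep one member of $F$ from each orbit. The convex neighbors found in Step~2, written as translates of the members kept, give the face pairings.
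\end{proof}

\section{Homeomorphism problem}\label{sec:homeo}

Let $M=\Gamma\backslash\Hn$ and $M'=\Gamma'\backslash\Hn$ be cusped manifolds. Primes denote objects belonging to $M'$. For $n\geq3$, Mostow--Prasad rigidity \cite{Mostow,Prasad} says that $M$ and $M'$ are isometric if their fundamental groups are isomorphic. So they are homeomorphic if and only if $g\Gamma g^{-1}=\Gamma'$ for some $g\in\Isom$.

\begin{algorithm}[Homeomorphism test]\label{alg:homeo}
\leavevmode

\noindent\textbf{Input:} Geometric triangulations of $M$ and $M'$, with $n\geq3$.

\noindent\textbf{Output:} Whether $M$ and $M'$ are homeomorphic.

\noindent\textbf{Algorithm:}
\begin{enumerate}
\item Give every cusp area $1$ and compute $F$ and $F'$ with Algorithm~\ref{alg:ep}. Pick $S\in F$.
\item List the finitely many $g\in\Isom$ with $gS\in F'$.
\item Return yes if some listed $g$ satisfies $g\Gamma g^{-1}=\Gamma'$, and no otherwise.
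\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=2$, compare the Euler characteristics and the numbers of cusps. These can be read from the triangulations and determine the surfaces.

For $n\geq3$, use Algorithm~\ref{alg:homeo}. Step~2 is effective because $g$ is determined by the images of a basis contained in $S$. For Step~3, apply Lemma~\ref{lem:member} to the generators to decide whether $g\Gamma g^{-1}\subset\Gamma'$ and $g^{-1}\Gamma'g\subset\Gamma$. An answer of yes exhibits an isometry.

Conversely, suppose that $M$ and $M'$ are homeomorphic, and take $g\in\Isom$ with $g\Gamma g^{-1}=\Gamma'$. The induced isometry preserves cusp areas, so $gV=V'$ and hence $g\E=\E'=\Gamma'F'$. Choose $\gamma'\in\Gamma'$ with $\gamma'gS\in F'$. Then $\gamma'g$ is listed in Step~2 and conjugates $\Gamma$ to $\Gamma'$, so the answer is yes.
\end{proof}

\end{document}
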